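\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ltwo}{H^0_{(2)}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Jets of square-integrable holomorphic sections on infinite coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, on a generically large Galois covering of a complex projective manifold, a nonzero square-integrable holomorphic section of a line bundle solves no nonzero linear differential equation defined on the base. Equivalently, its translates generate jets of every order at a very general point. Nothing is assumed about the deck group or the positivity of the bundle. On an arbitrary Galois covering, the growth of these jets computes the Shafarevich dimension. We also give a sharp bound for the number of solutions on finite \'etale covers.
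\end{abstract}

\section{Introduction}

Square-integrable holomorphic sections on infinite coverings are one of the main links between the fundamental group of a projective manifold and its algebraic geometry. They work best on the coverings which are \emph{generically large}, that is, which contain no compact subvariety of positive dimension through a very general point. There, a single section already has strong consequences, as shown by M.~Gromov \cite[Sect.3.2]{Gro} and J.~Koll\'ar \cite[Chap.13]{KolBook}:

\begin{theorem}\label{GK}
Let $X$ be a smooth complex projective variety and $\tX\to X$ a generically large Galois covering. If the pullback of a line bundle $L$ has a nonzero square-integrable holomorphic section, then $L$ is big.
\end{theorem}

Behind this statement lies a first-order property: the translates of the section define a generically immersive map. It is natural to ask what happens at higher order. Do the translates generate jets of every order? Dually, can a linear differential equation on $X$ have a square-integrable holomorphic solution on $\tX$? This is the holomorphic form of the flat band problem for periodic operators.

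Some special situations are well understood. When the deck group is abelian, periodic equations are studied by Floquet theory \cite{Kuc}. On a bounded symmetric domain, invariant operators are governed by Harish-Chandra's description of the holomorphic discrete series. For the complete space of sections of an adjoint bundle $K_X\otimes A$, with $A$ positive, $L^2$ estimates and Seshadri constants are available: see \cite{Tak} for nonvanishing on $\tX$, and \cite{HT}, \cite{Yeu}, \cite{DD} for finite covers. These methods do not reach an arbitrary bundle on an arbitrary covering, nor the span of a single section, and we know of no earlier answer in that generality. Our main theorem gives one.

\begin{theorem}\label{main}
Let $X$ be a smooth complex projective variety of positive dimension, and $\tX\to X$ a generically large Galois covering with group $\Gamma$.
\begin{enumerate}
\item Let $P:E\to F$ be a linear differential operator between vector bundles on $X$, whose principal symbol is injective at some covector. Then $P$ has no nonzero square-integrable holomorphic solution on $\tX$. This applies to every nonzero operator if $E$ is a line bundle.
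\item Let $L$ be a line bundle on $X$, and $\cS$ a nonzero $\Gamma$-invariant space of square-integrable holomorphic sections of $L$ on $\tX$. Then, for every $m$, the space $\cS$ generates $m$-jets over a nonempty Zariski open subset of $X$.
\end{enumerate}
\end{theorem}

The hypothesis on the covering is necessary. More precisely, jets measure exactly how large a covering is. Denote by $\gamma$ the Shafarevich dimension of $\tX\to X$, recalled in Section \ref{sec:shaf}. It equals $\dim X$ if and only if the covering is generically large.

\begin{theorem}\label{shaf}
Let $\tX\to X$ be any Galois covering of a smooth complex projective variety. Let $L$ be a line bundle, and $\cS$ a nonzero invariant space of square-integrable holomorphic sections of $L$ on $\tX$. Let $r(m)$ be the dimension of the space of $m$-jets of elements of $\cS$ at a general point. There is a constant $C$ such that, for all $m$,
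$$\binom{m+\gamma}{\gamma}\le r(m)\le C\binom{m+\gamma}{\gamma}.$$
Moreover, if $\gamma<\dim X$, then some nonzero differential operator between line bundles on $X$ has nonzero square-integrable holomorphic solutions on $\tX$.
\end{theorem}

For finite covers, the vanishing becomes a quantitative estimate:

\begin{theorem}\label{finite}
Let $X$ be a smooth complex projective variety, $A$ an ample line bundle and $E$ a vector bundle on $X$. There is a constant $C$ with the following property. Let $p:Y\to X$ be a connected \'etale cover of degree $d$, and $\eps$ the Seshadri constant of $p^*A$ at a very general point. Let $P$ be a differential operator of order $k\ge1$ on $p^*E$, whose principal symbol is injective at some covector. Then
$$\dim\{s\in H^0(Y,p^*E)\mid Ps=0\}\le C\,\frac{k\,d}{\eps}.$$
\end{theorem}

Let us sketch the proof of Theorem \ref{main}. A differential equation bounds the power of a general linear form $\ell$ which can divide the initial form of a solution. On the other hand, one fixed line bundle $B$ generates jets of all orders on $\tX$. Multiplying solutions by sections of $B$ with initial forms $1,\ell^k,\ell^{2k},\ldots$, we embed any number of copies of the solution space into the space of sections of $E\otimes B$. The latter has finite von Neumann dimension, so the solution space should have dimension zero. The difficulty is that these multipliers are not $\Gamma$-invariant. We get around it by choosing them at random, with an invariant law.

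The embedding is an analytic counterpart of a phenomenon found by J.~T.~Stafford: over a Weyl algebra, a large direct sum of copies of a torsion module needs very few generators \cite{Sta}. Sparse invariant random sets and the mass transport principle are borrowed from percolation theory \cite{BLPS}.

Section \ref{sec:basics} gathers preliminaries. In Section \ref{sec:point}, we prove a statement at a single point, which implies Theorem \ref{main}. Theorems \ref{shaf} and \ref{finite} are proved in Sections \ref{sec:shaf} and \ref{sec:finite}. Section \ref{sec:examples} treats canonical forms on surfaces, and shows by examples where the results stop.

\section{Notation and basic facts}\label{sec:basics}

\subsubsection*{Coverings}
Throughout, $X$ is a smooth connected complex projective variety of dimension $n$. Coverings are connected and unramified, and $\pi:\tX\to X$ is Galois with group $\Gamma$. We fix a K\"ahler metric on $X$ and Hermitian metrics on all bundles. Pullbacks to $\tX$ keep the same name. The group $\Gamma$ acts on their sections, and we write this action $s\mapsto g\cdot s$. We fix a relatively compact measurable fundamental domain $\mathcal{D}\subset\tX$.

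\begin{definition}
A point $\tx\in\tX$ is \emph{free} if no irreducible compact analytic subset of $\tX$ of positive dimension contains it. The covering is \emph{generically large} if all the points lying outside the preimage of some countable union of proper subvarieties of $X$ are free.
\end{definition}

By Baire's theorem, the free points of a generically large covering are dense. If $n\ge1$ and a free point exists, then $\tX$ is not compact, so $\Gamma$ is infinite.

\subsection{Square-integrable sections}

We write $\Ltwo(\tX,E)$ for the Hilbert space of square-integrable holomorphic sections of $E$. The \emph{Bergman function} of a closed subspace $\cS$ is $\beta_\cS=\sum|e_i|^2$, where $(e_i)$ is any orthonormal basis of $\cS$.

Fix a radius so small that the balls of this radius embed into $X$. The mean value inequality bounds the jets of a holomorphic section at a point by its $L^1$ or $L^2$ norm on such a ball, with constants independent of the point and of the covering. We will use the following consequences.
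\begin{itemize}
\item Elements of $\Ltwo(\tX,E)$ tend to zero at infinity. Their restrictions to the preimage of a closed submanifold of $X$ are square-integrable.
\item Bergman functions are bounded by a constant $C_E$ independent of the covering. After enlarging $C_E$, every \'etale cover $p:Y\to X$ of degree $d$ satisfies
\begin{equation}\label{eq:h0}
h^0(Y,p^*E)\le C_E\,d.
\end{equation}
\item If $u$ is an integrable holomorphic section, then $\sum_{g\in\Gamma}|g\cdot u|$ is bounded on $\tX$. The norms of the $M$-jets of the sections $g\cdot u$ at any given point are summable as well.
\end{itemize}

Following \cite{Ati}, the \emph{$\Gamma$-dimension} of a closed invariant subspace $\cS\subset\Ltwo(\tX,E)$ is
$$\dim_\Gamma\cS=\int_{\mathcal{D}}\beta_\cS=\|\pr_\cS\circ\mathbf{1}_{\mathcal{D}}\|^2_{HS}.$$
Here $\pr_\cS$ is the orthogonal projection of $L^2(\tX,E)$ onto $\cS$, and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. This number is finite, additive on direct sums, and positive if $\cS\ne0$. It cannot decrease under equivariant injections, even random ones:

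\begin{lemma}\label{transport}
Let $\Gamma$ act on a probability space $\Omega$, preserving the measure. Let $\cS\subset\Ltwo(\tX,E)$ and $\cS'\subset\Ltwo(\tX,E')$ be closed invariant subspaces. Let $T_w:\cS\to\cS'$, for $w\in\Omega$, be a measurable family of bounded operators such that $T_{gw}=gT_wg^{-1}$. If $T_w$ is almost surely injective, then $\dim_\Gamma\cS\le\dim_\Gamma\cS'$.
\end{lemma}

\begin{proof}
Let $U_w$ be the strong limit of $T_w(T_w^*T_w+\delta)^{-1/2}$ as $\delta\to0$. This is a measurable equivariant family, and $U_w$ is almost surely an isometry of $\cS$ into $\cS'$. Extend it by zero on the orthogonal complement of $\cS$ in $L^2(\tX,E)$. Almost surely,
$$\dim_\Gamma\cS=\|U_w\mathbf{1}_{\mathcal{D}}\|_{HS}^2
=\sum_{g}\|\mathbf{1}_{g\mathcal{D}}U_w\mathbf{1}_{\mathcal{D}}\|_{HS}^2
=\sum_{g}\|\mathbf{1}_{\mathcal{D}}U_{g^{-1}w}\mathbf{1}_{g^{-1}\mathcal{D}}\|_{HS}^2.$$
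We integrate over $\Omega$, and use the invariance of the measure in each term:
$$\dim_\Gamma\cS=\int_\Omega\sum_g\|\mathbf{1}_{\mathcal{D}}U_w\mathbf{1}_{g^{-1}\mathcal{D}}\|_{HS}^2\,dw
=\int_\Omega\|U_w^*\mathbf{1}_{\mathcal{D}}\|_{HS}^2\,dw.$$
Since $U_wU_w^*\le\pr_{\cS'}$, the last integrand is at most $\dim_\Gamma\cS'$.
\end{proof}

We also recall the usual way of producing jets. Let $\omega$ be a K\"ahler form on $X$.

\begin{lemma}\label{hormander}
Let $G$ be a Hermitian line bundle on $X$, and $z$ a system of coordinates centered at $\tx\in\tX$. Let $(\varphi_\delta)_{0<\delta\le1}$ be smooth functions on $\tX$, uniformly bounded above, which decrease to $\varphi$ as $\delta\to0$. Assume that:
\begin{itemize}
\item $i\Theta(G)+i\partial\bar\partial\varphi_\delta\ge\omega$ for all $\delta$;
\item $\varphi$ is locally bounded on a punctured neighborhood of $\tx$;
\item $\varphi\le(M+n)\log|z|^2+O(1)$ near $\tx$.
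\end{itemize}
Then $\Ltwo(\tX,K_X\otimes G)$ generates $M$-jets at $\tx$.
\end{lemma}

\begin{proof}
Let $q$ be a local holomorphic section. Let $\chi$ be a cutoff function with small support, equal to $1$ near $\tx$. The form $v=\bar\partial(\chi q)$ satisfies $I:=\int|v|^2e^{-\varphi}<\infty$. The metric $\omega$ is complete on $\tX$, so the $L^2$ estimate for $(n,1)$-forms \cite[Thm.4.1]{Dem} gives $u_\delta$ with $\bar\partial u_\delta=v$ and $\int|u_\delta|^2e^{-\varphi_\delta}\le I$.

A weak limit $u$ satisfies $\bar\partial u=v$ and $\int|u|^2e^{-\varphi}\le I$. It is therefore square-integrable, holomorphic near $\tx$, and vanishes there to order at least $M+1$. The section $\chi q-u$ is holomorphic and has the same $M$-jet as $q$.
\end{proof}

\subsection{Initial forms}

Let $y$ be a point of a complex manifold, and $s$ a nonzero germ at $y$ of a holomorphic section of a vector bundle $E$. Its \emph{initial form} $\ini(s)\in\mathrm{Sym}^dT_y^*\otimes E_y$ is the first nonzero homogeneous term of its Taylor expansion.

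\begin{definition}
For a nonzero covector $\ell\in T_y^*$, we let $\nu_\ell(s)$ be the largest integer $a$ such that $\ell^a$ divides $\ini(s)$.
\end{definition}

\begin{lemma}\label{symbol}
Let $P$ be a holomorphic linear differential operator of order at most $k$ near $y$, whose symbol of order $k$ is injective at $\ell$. Then every nonzero germ $s$ with $Ps=0$ satisfies $\nu_\ell(s)<k$.
\end{lemma}

\begin{proof}
Choose coordinates centered at $y$ with $dz_1=\ell$ at $y$, and write $P=\sum_{|\alpha|\le k}P_\alpha(z)\partial^\alpha$. The matrix $P_{(k,0,\ldots,0)}(0)$ is injective. Write $\ini(s)=z_1^at$, with $t|_{z_1=0}\ne0$, and suppose that $a\ge k$. The homogeneous part of degree $\deg\ini(s)-k$ of the equation $Ps=0$ reads
$$\sum_{|\alpha|=k}P_\alpha(0)\,\partial^\alpha(z_1^at)=0.$$
The terms with $\alpha_1<k$ are divisible by $z_1^{a-k+1}$. Modulo $z_1^{a-k+1}$, the remaining term equals
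$$\frac{a!}{(a-k)!}\,z_1^{a-k}\,P_{(k,0,\ldots,0)}(0)\,t|_{z_1=0},$$
which is not zero. This is a contradiction.
\end{proof}

\begin{lemma}\label{independence}
Let $f_0,\ldots,f_{N-1}$ be germs of sections of a line bundle, with $\nu_\ell(f_j)=jk$. Let $s_0,\ldots,s_{N-1}$ be germs of sections of $E$, each of which is zero or satisfies $\nu_\ell(s_j)<k$. If $\sum f_js_j=0$, then all the $s_j$ are zero.
\end{lemma}

\begin{proof}
Initial forms are multiplicative, so $jk\le\nu_\ell(f_js_j)<(j+1)k$ whenever $s_j\ne0$. Suppose that some $s_j$ is nonzero, and keep the products $f_js_j$ of smallest vanishing order. Their initial forms add up to zero. This is impossible, because their $\ell$-adic valuations are pairwise distinct.
\end{proof}

The next lemma turns a failure of jet generation into an equation.

\begin{lemma}\label{annihilator}
Let $\cS$ be a space of holomorphic sections of a line bundle $L$ on a complex manifold. Suppose that $\cS$ generates $m$-jets at no point. Then, on some nonempty open set $U$, it is annihilated by a scalar differential operator of order at most $m$ whose principal symbol is nonzero at each point of $U$.
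\end{lemma}

\begin{proof}
Near a point where the space of $m$-jets of $\cS$ has maximal dimension, these spaces form a proper holomorphic subbundle of the jet bundle $J^mL$. A nonzero local holomorphic linear form on $J^mL$ vanishing on this subbundle is a differential operator annihilating $\cS$. It remains to remove the locus where its principal symbol vanishes identically.
\end{proof}

\section{Reducing to a single point}\label{sec:point}

In this section $n\ge1$. The heart of the paper is the following statement, proved in Section \ref{subsec:proof}.

\begin{proposition}\label{key}
Let $\tx\in\tX$ be a free point and $\ell$ a nonzero covector at $\tx$. Let $E$ be a vector bundle on $X$, and $\cS\subset\Ltwo(\tX,E)$ a nonzero closed invariant subspace. Then $\nu_\ell$ is unbounded on $\cS\setminus\{0\}$.
\end{proposition}

\subsection{Consequences of Proposition \ref{key}}

\begin{proof}[Proof of Theorem \ref{main}]
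For the first assertion, let $\cS$ be the space of square-integrable holomorphic solutions of $P$. It is invariant. It is also closed, since $L^2$ convergence implies local uniform convergence of all derivatives.

The covectors at which the principal symbol is injective form a nonempty open set, and the free points are dense. So we can choose a nonzero such covector $\ell$, based at a free point. By Lemma \ref{symbol}, $\nu_\ell$ is bounded on $\cS\setminus\{0\}$. Hence $\cS=0$ by Proposition \ref{key}.

For the second assertion, consider the set of points of $\tX$ where $\cS$ does not generate $m$-jets. It is defined by the vanishing of determinants, so it is analytic. Being invariant, it is the preimage of an algebraic subset of $X$. Suppose that it is the whole of $\tX$. Lemma \ref{annihilator} gives an operator on an open set $U$, which annihilates $\cS$ and therefore its closure $\overline{\cS}$. Choose a free point in $U$, and a nonzero covector $\ell$ there at which the principal symbol does not vanish. By Lemma \ref{symbol}, $\nu_\ell$ is bounded on $\overline{\cS}\setminus\{0\}$. This contradicts Proposition \ref{key}.
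\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{subsec:proof}

We need two lemmas. The first one uses that the point is free. What matters in it is that the bundle $B$ does not depend on the order $M$.

\begin{lemma}\label{alljets}
There is a line bundle $B$ on $X$ such that, for every free point $\tx$ and every $M$, the integrable holomorphic sections of $B$ on $\tX$ generate $M$-jets at $\tx$.
\end{lemma}

\begin{proof}
Let $A_0$ be an ample line bundle with a positively curved metric. Near any point of $\tX$, consider the weights $n\chi\log(|z|^2+\delta)$, with $\chi$ a cutoff function. As $X$ is compact, their curvature can be bounded below independently of the point and of $\delta$. Lemma \ref{hormander}, with $M=0$, then shows that for $t$ large and $A:=K_X\otimes A_0^t$, the space $\cH:=\Ltwo(\tX,A)$ has no base point.

For $t$ large, $A$ is also ample. We give it a metric of positive curvature $\omega$, which does not change the space $\cH$. The Bergman function $\beta$ of $\cH$ is continuous, positive and invariant. So there is $c>0$ such that $c\le\beta\le c^{-1}$.

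Let $\cH'\subset\cH$ be the subspace of sections vanishing to order at least $M+n$ at $\tx$, and $\beta'$ its Bergman function. The subspace $\cH'$ has finite codimension. If $e_1,\ldots,e_r$ is an orthonormal basis of its orthogonal complement, then
$$\beta'=\beta-|e_1|^2-\cdots-|e_r|^2.$$
The sections $e_i$ tend to zero at infinity, so $\beta'\ge c/2$ outside a compact set. The base locus $\{\beta'=0\}$ of $\cH'$ is thus a \emph{compact} analytic subset of $\tX$. Since $\tx$ is free, it is an isolated point of this subset.

The value of $\beta'$ at a point is the supremum of $|s|^2$ over the unit ball of $\cH'$. Hence $\beta'=O(|z|^{2(M+n)})$ near $\tx$, by the Schwarz lemma. The functions $\varphi_\delta=\log(\beta'+\delta\beta)$ are smooth and uniformly bounded above. They satisfy $\omega+i\partial\bar\partial\varphi_\delta\ge0$, because $\beta'+\delta\beta$ is a sum of squared norms of holomorphic sections of $A$. Lemma \ref{hormander} applies with $G=A^2$, and shows that $\Ltwo(\tX,K_X\otimes A^2)$ generates $M$-jets at $\tx$.

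Finally, multiply by an element of $\cH$ which does not vanish at $\tx$. The products are integrable and still generate $M$-jets. So $B=K_X\otimes A^3$ works.
\end{proof}

The second lemma spreads prescribed jets over $\tX$ in an invariant way. Let $J$ be the space of $M$-jets of sections of $B$ at $\tx$, with any norm, and write $j(s)\in J$ for the jet of $s$. Let $\Omega=[0,1]^\Gamma$ with the product Lebesgue measure. The group $\Gamma$ acts on it by $(gw)(\lambda)=w(g^{-1}\lambda)$.

\begin{lemma}\label{random}
Let $\tx$ be a free point. There are subsets $\Lambda_w\subset\Gamma$, for $w\in\Omega$, which are almost surely nonempty and have the following property. For every $\tau\in J$, there is a measurable family $(f^w)_{w\in\Omega}$ of uniformly bounded holomorphic sections of $B$ on $\tX$ such that
$$f^{gw}=g\cdot f^w\ \text{ for all }g\in\Gamma,\qquad j(\lambda^{-1}\cdot f^w)=\tau\ \text{ for all }\lambda\in\Lambda_w.$$
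\end{lemma}

\begin{proof}
By Lemma \ref{alljets}, there is a linear map $u$ from $J$ to the integrable holomorphic sections of $B$ such that $j(u(\tau))=\tau$. For $g\in\Gamma$, define an endomorphism of $J$ by
$$R_g\tau=j(g\cdot u(\tau)).$$
Then $R_1$ is the identity and $\sum_g\|R_g\|<\infty$. Choose a finite symmetric set $S\subset\Gamma$, containing $1$, such that $\sum_{g\notin S}\|R_g\|\le\frac12$. We set
$$\Lambda_w=\{\lambda\in\Gamma\mid w(\lambda)>w(\lambda g)\text{ for all }g\in S\setminus\{1\}\}.$$
We have $\Lambda_{gw}=g\Lambda_w$. Two distinct elements $\lambda,\mu$ of $\Lambda_w$ satisfy $\lambda^{-1}\mu\notin S$, since otherwise each of $w(\lambda)$, $w(\mu)$ would exceed the other.

The event $\lambda\in\Lambda_w$ has probability $1/|S|$, and depends only on the coordinates of $w$ in $\lambda S$. As $\Gamma$ is infinite, it contains infinitely many pairwise disjoint sets $\lambda S$. So $\Lambda_w$ is almost surely nonempty.

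For $a\in\ell^\infty(\Lambda_w,J)$, the series
$$f_a=\sum_{\mu\in\Lambda_w}\mu\cdot u(a_\mu)$$
defines a holomorphic section, bounded by a fixed multiple of $\|a\|_\infty$. For $\lambda\in\Lambda_w$,
$$j(\lambda^{-1}\cdot f_a)=a_\lambda+\sum_{\mu\in\Lambda_w\setminus\{\lambda\}}R_{\lambda^{-1}\mu}a_\mu=:a_\lambda+(Ra)_\lambda.$$
By the choice of $S$, the operator $R$ has norm at most $\frac12$. Hence there is a unique $a$ such that $a+Ra$ is the constant family $\tau$, and $\|a\|_\infty\le2\|\tau\|$. We set $f^w=f_a$, with $f^w=0$ if $\Lambda_w$ is empty. Uniqueness gives the equivariance. The Neumann series for $(1+R)^{-1}$ gives the measurability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that $\nu_\ell(s)<k$ for all nonzero $s\in\cS$. Fix $N\ge1$ and let $M=(N-1)k$. For $0\le i<N$, choose a jet $\tau_i\in J$ whose initial form is $\ell^{ik}$ times a nonzero vector of $B_{\tx}$. Let $f_i^w$ be the corresponding sections given by Lemma \ref{random}. We obtain a measurable equivariant family of bounded operators
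$$T_w:\cS^{\oplus N}\to\Ltwo(\tX,E\otimes B),\qquad (s_0,\ldots,s_{N-1})\mapsto\sum_if_i^ws_i.$$

Let us check that $T_w$ is injective as soon as $\Lambda_w$ contains an element $\lambda$. If $\sum f_i^ws_i=0$, then
$$\sum_i(\lambda^{-1}\cdot f_i^w)(\lambda^{-1}\cdot s_i)=0.$$
We have $\nu_\ell(\lambda^{-1}\cdot f_i^w)=ik$. The sections $\lambda^{-1}\cdot s_i$ still lie in $\cS$. By Lemma \ref{independence} their germs at $\tx$ vanish, so all the $s_i$ are zero.

Lemma \ref{transport} now yields
$$N\dim_\Gamma\cS\le\dim_\Gamma\Ltwo(\tX,E\otimes B).$$
The right-hand side is finite and independent of $N$. Hence $\dim_\Gamma\cS=0$, that is $\cS=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{shaf}}\label{sec:shaf}

We recall the Shafarevich map, or $\Gamma$-reduction, of F.~Campana \cite{Cam} and J.~Koll\'ar \cite{Kol}:

\begin{theorem}\label{reduction}
There are a nonempty Zariski open set $X^0\subset X$ and a smooth proper surjective morphism with connected fibers $f:X^0\to Z^0$, onto a smooth variety, such that:
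\begin{itemize}
\item the connected components of the preimages in $\tX$ of the fibers of $f$ are compact;
\item for $x\in X^0$ very general, every irreducible compact analytic subset of $\tX$ meeting $\pi^{-1}(x)$ maps into the fiber of $f$ through $x$.
\end{itemize}
\end{theorem}

The \emph{Shafarevich dimension} of the covering is $\gamma=\dim Z^0$. We now prove Theorem \ref{shaf}.

\begin{proof}[Proof of Theorem \ref{shaf}]
Note that $r(m)$ is the maximal dimension of the space of $m$-jets of $\cS$ at a point. Fix a very general point $x\in X^0$ and a point $\tx$ above it. We may assume that this maximum is attained at $\tx$ for every $m$. In particular, some element of $\cS$ does not vanish at $\tx$.

Let $\Phi$ be the component through $\tx$ of the preimage of the fiber of $f$. It is a compact submanifold, with trivial conormal bundle of rank $\gamma$. Filtering by the powers of its ideal $\mathcal{I}$, we get
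$$h^0(L\otimes\mathcal{O}_{\tX}/\mathcal{I}^{m+1})\le\binom{m+\gamma}{\gamma}\,h^0(\Phi,L|_\Phi).$$
The $m$-jet of a section at $\tx$ depends only on its class modulo $\mathcal{I}^{m+1}$. This proves the upper bound.

The lower bound is clear if $\gamma=0$. Otherwise, choose a smooth connected complete intersection $X'\subset X$ of dimension $\gamma$, passing through $x$ and transverse there to the fiber of $f$. Let $\tX'$ be the component of $\pi^{-1}(X')$ containing $\tx$. It is a Galois covering of $X'$, whose group is the stabilizer of $\tX'$ in $\Gamma$.

The subvariety $X'$ contains $x$, so its very general point $x'$ also satisfies the conclusion of Theorem \ref{reduction}. Moreover, $x'$ is isolated in the intersection of $X'$ with its fiber. Hence $\tX'\to X'$ is generically large. The restrictions of the elements of $\cS$ to $\tX'$ form a nonzero invariant space of square-integrable sections. By Theorem \ref{main}, they generate the $m$-jets of $L|_{\tX'}$ at some point. Therefore $r(m)\ge\binom{m+\gamma}{\gamma}$.

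Finally, assume that $\gamma<n$. Let $A$ be an ample line bundle such that $\cS=\Ltwo(\tX,A)$ is nonzero, as in the proof of Lemma \ref{alljets}. By the upper bound, $r(m)<\binom{m+n}{n}$ for $m$ large. The $m$-jets of $\cS$ generate a coherent invariant subsheaf of $J^mA$ on $\tX$. It descends to an algebraic subsheaf $\mathcal{J}\subset J^mA$ on $X$, of rank $r(m)$. The quotient $J^mA/\mathcal{J}$ has positive rank, so it admits a nonzero morphism to $A^t$ for $t$ large. The composite $J^mA\to A^t$ is a nonzero differential operator which annihilates $\cS$.
\end{proof}

\section{Proof of Theorem \ref{finite}}\label{sec:finite}

On a finite cover no randomness is needed, and the argument of Section \ref{sec:point} reduces to the following count.

\begin{lemma}\label{count}
Let $Y$ be a projective manifold, $E$ a vector bundle and $B$ a line bundle on $Y$. Assume that $H^0(Y,B)$ generates $M$-jets at $y$. Let $\ell$ be a nonzero covector at $y$, let $k\ge1$, and let $V\subset H^0(Y,E)$ be a subspace with $\nu_\ell<k$ on $V\setminus\{0\}$. Then
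$$\dim V\le\frac{k}{M+1}\,h^0(Y,E\otimes B).$$
\end{lemma}

\begin{proof}
Let $N=\lfloor M/k\rfloor+1$, so that $N\ge(M+1)/k$. Choose sections $f_i$ of $B$ with $\nu_\ell(f_i)=ik$, for $0\le i<N$. By Lemma \ref{independence}, the map $(s_i)\mapsto\sum f_is_i$ embeds $V^{\oplus N}$ into $H^0(Y,E\otimes B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $V$ be the space of solutions. If $\eps<2n$, the bound follows from \eqref{eq:h0}. Otherwise, let $M$ be the largest integer smaller than $\eps-n$, so that $M+1\ge\eps/2$. Choose a very general point $y\in Y$, and a nonzero covector $\ell$ at $y$ where the principal symbol of $P$ is injective.

The Seshadri constant of $p^*A$ at $y$ exceeds $M+n$. Hence $K_Y\otimes p^*A$ generates $M$-jets at $y$, by \cite[Thm.5.1.17]{Laz}. As $p$ is \'etale, this bundle is $p^*(K_X\otimes A)$. Lemmas \ref{symbol} and \ref{count}, together with \eqref{eq:h0}, give
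$$\dim V\le\frac{2k}{\eps}\,C_{E\otimes K_X\otimes A}\;d.\qedhere$$
\end{proof}

In a tower, this gives an algebraic analog of the second part of Theorem \ref{main}.

\begin{corollary}\label{tower}
Assume that $n\ge1$ and that $\tX\to X$ is generically large. Let $\Gamma_i\subset\Gamma$ be a decreasing sequence of subgroups of finite index $d_i$, with trivial intersection, and let $X_i=\Gamma_i\backslash\tX$. Fix a line bundle $L$ on $X$, an integer $m\ge1$ and $\delta>0$. Then, for $i$ large, every subspace $V\subset H^0(X_i,L)$ of dimension at least $\delta d_i$ generates $m$-jets at a general point.
\end{corollary}

\begin{proof}
Let $B$ be as in Lemma \ref{alljets}, and choose $M$ with $mC_{L\otimes B}<\delta(M+1)$. We use the notation of the proof of Lemma \ref{random}, at some free point. The Poincar\'e series $\sum_{g\in\Gamma_i}g\cdot u(\tau)$ is a section of $B$ on $X_i$, with jet $\sum_{g\in\Gamma_i}R_g\tau$. The endomorphisms $\sum_{g\in\Gamma_i}R_g$ tend to the identity. So, for $i$ large, $H^0(X_i,B)$ generates $M$-jets at one point, hence on a nonempty Zariski open set.

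Suppose that $V$ generates $m$-jets nowhere. By Lemmas \ref{annihilator} and \ref{symbol}, we have $\nu_\ell<m$ on $V\setminus\{0\}$, for some covector $\ell$ based in that Zariski open set. Lemma \ref{count} and \eqref{eq:h0} then give $\dim V<\delta d_i$, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Canonical forms on surfaces}

The canonical bundle lies on the boundary of the range where vanishing theorems produce jets. Our results apply to it all the same.

\begin{corollary}
Let $X$ be a smooth projective surface of general type, and $\tX\to X$ a generically large Galois covering. Then the square-integrable holomorphic $2$-forms on $\tX$ generate jets of every order at a very general point. Moreover, in any tower as in Corollary \ref{tower} and for any $m$, the canonical system of $X_i$ generates $m$-jets at a general point when $i$ is large.
\end{corollary}

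\begin{proof}
We have $\chi(\mathcal{O}_X)\ge1$. Atiyah's index theorem \cite{Ati} expresses $\chi(\mathcal{O}_X)$ as the alternating sum of the $\Gamma$-dimensions of the spaces of square-integrable harmonic $(0,q)$-forms. The space in degree $0$ vanishes, because $\Gamma$ is infinite. The space in degree $2$ is conjugate to $\Ltwo(\tX,K_X)$. Hence $\dim_\Gamma\Ltwo(\tX,K_X)\ge1$, and Theorem \ref{main} applies.

For the second assertion, $p_g(X_i)\ge\chi(\mathcal{O}_{X_i})-1\ge d_i-1$, so Corollary \ref{tower} applies.
\end{proof}

\subsection{Limits of the statements}

\begin{example}
The order of magnitude $d/\eps$ in Theorem \ref{finite} is optimal. Let $X=C\times C'$ be a product of curves of genus $g\ge1$, and let $A$ be the sum of one fiber of each projection. Let $Y$ be a product of two \'etale covers of degree $e$, so that $d=e^2$.

Numerically, $p^*A$ is $e$ times the sum of two fibers. A curve which is not a fiber meets each fiber through a point at least as often as its multiplicity there. Hence $\eps=e$.

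Take $E=L\boxtimes L'$, with $\deg L'\ge g$ and with a nonzero section $t$ of $L$. Consider the first-order operator $Ps=t\,d_Cs-s\,d_Ct$, where $d_C$ is the derivative along the first factor. Its solutions on $Y$ include the products $t\otimes s'$. By Riemann--Roch, these form a space of dimension at least $e=d/\eps$.
\end{example}

\begin{example}
Square-integrability cannot be replaced by membership in some $L^p$ with $p<\infty$. Let $\tX$ be the domain of complex $2\times2$ matrices $Z$ with $Z^*Z<1$, and $\Gamma$ a torsion-free cocompact lattice in $SU(2,2)$. Let $L$ be the line bundle defined by the automorphy factor $\det(cZ+d)$. By conformal covariance, the wave operator $\det(\partial/\partial Z)$ descends to an operator $L\to L^3$ on $X$.

The invariant norm of a section $f$ of $L$ is $|f|\det(1-Z^*Z)^{1/2}$. The invariant volume has density $\det(1-Z^*Z)^{-4}$, and $\det(1-Z^*Z)^s$ is integrable exactly when $s>-1$. So the solution $f=1$ lies in $L^p$ for every $p>6$.
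\end{example}

\begin{example}
Theorem \ref{main} does not extend to arbitrary systems. If $s$ is a nonzero square-integrable holomorphic section of $L$, its first jet is a square-integrable section of $J^1L$. This jet is annihilated by the Spencer operator $J^1L\to\Omega^1_X\otimes L$, whose symbol is nowhere injective.

Nor does the theorem extend to real-analytic operators. On a compact curve of genus at least $2$, the operator $\bar\partial$ on $K_X$ is a nonzero scalar operator, and it has square-integrable solutions on the universal covering.
\end{example}

\begin{thebibliography}{BLPS99}

\bibitem[Ati76]{Ati} M.~F.~Atiyah, Elliptic operators, discrete groups and von Neumann algebras, \emph{Ast\'erisque} 32--33 (1976), 43--72.

\bibitem[BLPS99]{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres, O.~Schramm, Group-invariant percolation on graphs, \emph{Geom. Funct. Anal.} 9 (1999), 29--66.

\bibitem[Cam94]{Cam} F.~Campana, Remarques sur le rev\^etement universel des vari\'et\'es k\"ahl\'eriennes compactes, \emph{Bull. Soc. Math. France} 122 (1994), 255--284.

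\bibitem[DD19]{DD} G.~Di Cerbo, L.~F.~Di Cerbo, On Seshadri constants of varieties with large fundamental group, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 19 (2019).

\bibitem[Dem82]{Dem} J.-P.~Demailly, Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, \emph{Ann. Sci. \'Ec. Norm. Sup.} 15 (1982), 457--511.

\bibitem[Gro91]{Gro} M.~Gromov, K\"ahler hyperbolicity and $L_2$-Hodge theory, \emph{J. Differential Geom.} 33 (1991), 263--292.

\bibitem[HT99]{HT} J.-M.~Hwang, W.-K.~To, On Seshadri constants of canonical bundles of compact complex hyperbolic spaces, \emph{Compositio Math.} 118 (1999).

\bibitem[Kol93]{Kol} J.~Koll\'ar, Shafarevich maps and plurigenera of algebraic varieties, \emph{Invent. Math.} 113 (1993), 177--215.

\bibitem[Kol95]{KolBook} J.~Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

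\bibitem[Kuc93]{Kuc} P.~Kuchment, \emph{Floquet theory for partial differential equations}, Birkh\"auser, 1993.

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Sta78]{Sta} J.~T.~Stafford, Module structure of Weyl algebras, \emph{J. London Math. Soc.} 18 (1978), 429--442.

\bibitem[Tak01]{Tak} S.~Takayama, Non-vanishing theorems on an algebraic variety with large fundamental group, \emph{J. Algebraic Geom.} 10 (2001).

\bibitem[Yeu00]{Yeu} S.-K.~Yeung, Very ampleness of line bundles and canonical embedding of coverings of manifolds, \emph{Compositio Math.} 123 (2000).

\end{thebibliography}

\end{document}
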